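\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Exa}[Teo]{Example}
\newtheorem{Obs}[Teo]{Remark}

\newcommand{\VR}{\mathcal{O}}
\newcommand{\MI}{\mathfrak{m}}

\begin{document}
\title{Key polynomials and minimal pairs by evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Novacoski's theorem relating key polynomials, minimal pairs and truncations of a valuation $\nu$ on $K[x]$. The only tool is the factorization of $f(b)/f(x)$ over $\overline K$. One Euclidean division shows that a minimal pair of definition gives $\nu=\nu_Q$. In the other direction, if some element of $\overline K$ is closer to $x$ than all the roots of $Q$, we exhibit a polynomial $hQ-1$ on which $\nu$ and $\nu_Q$ differ. No property of key polynomials is used beyond their definition, and the fact that they define truncated valuations becomes a corollary.
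\end{abstract}

\maketitle

\section{Introduction}
There are two classical ways to describe an extension of a valuation from a field $K$ to $K[x]$. One works inside $K[x]$, with the \textit{key polynomials} of MacLane \cite{Mac} and Vaqui\'e \cite{Vaq}, or with the variant from \cite{DMS} and \cite{NS} that we use here. The other passes to an algebraic closure $\overline K$ and uses the \textit{minimal pairs} of Alexandru, Popescu and Zaharescu \cite{APZ1}, \cite{APZ2}. Novacoski \cite{Nov} showed how to translate between the two descriptions. Our purpose is to derive his theorem directly from the definitions.

Let $\nu$ be a valuation on $K[x]$ and let $\mu$ extend it to $\overline K[x]$. The Hasse derivatives of $f\in K[x]$ are defined by $f(x+y)=\sum_{r\geq0}(\partial_rf)\,y^r$. For non-constant $f$, put
\[
\epsilon(f)=\max_{r\geq1,\ \partial_rf\neq0}\frac{\nu(f)-\nu(\partial_rf)}{r},
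\qquad
\delta(f)=\max_{c\in\overline K,\ f(c)=0}\mu(x-c).
\]
A root attaining the second maximum is an \textbf{optimizing root} of $f$. For non-zero constants we set $\epsilon(f)=\delta(f)=-\infty$. A monic non-constant $Q\in K[x]$ is a \textbf{key polynomial} for $\nu$ if $\epsilon(f)<\epsilon(Q)$ for all non-zero $f\in K[x]$ with $\deg(f)<\deg(Q)$.

Take $a\in\overline K$ and a value $\delta$ of $\mu$. Then $(a,\delta)$ is a \textbf{minimal pair} for $\nu$ if no $b\in\overline K$ with $\mu(b-a)\geq\delta$ has smaller degree over $K$ than $a$. It is a \textbf{minimal pair of definition} if, moreover, $\mu(x-b)\leq\mu(x-a)=\delta$ for all $b\in\overline K$.

Finally, for non-constant $q\in K[x]$, each $f\in K[x]$ has a unique \textbf{$q$-expansion} $f=\sum_if_iq^i$ with $\deg(f_i)<\deg(q)$, where $\deg(0)=-\infty$. The \textbf{truncation} of $\nu$ at $q$ is the map $\nu_q(f)=\min_i\nu(f_iq^i)$.

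The following is Theorem 1.1 of \cite{Nov}.

\begin{Teo}[Novacoski]\label{main}
Let $a$ be an optimizing root of a monic irreducible polynomial $Q\in K[x]$, and put $\delta=\delta(Q)$.
\begin{enumerate}
\item[\textbf{(i)}] $Q$ is a key polynomial for $\nu$ if and only if $(a,\delta)$ is a minimal pair for $\nu$.
\item[\textbf{(ii)}] If $(a,\delta)$ is a minimal pair of definition for $\nu$, then $\nu=\nu_Q$.
\item[\textbf{(iii)}] If $\nu=\nu_Q$, then $\mu(x-b)\leq\delta$ for all $b\in\overline K$.
\end{enumerate}
In particular, $(a,\delta)$ is a minimal pair of definition for $\nu$ if and only if $Q$ is a key polynomial and $\nu=\nu_Q$.
\end{Teo}

The arXiv version of \cite{Nov} states the last equivalence without repeating that $Q$ is a key polynomial, and its proof of that equivalence consists precisely of \textbf{(ii)} and \textbf{(iii)}. The condition cannot be dropped (Example \ref{example}), and it is included when the theorem is restated in \cite{NSS} and \cite{MB}.

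In \cite{Nov}, parts \textbf{(ii)} and \textbf{(iii)} are deduced from Lemma 2.11 and Proposition 2.10 of \cite{NS}. These produce a key polynomial with larger $\epsilon$ and compare it with $Q$, and they rest in turn on estimates for the derivatives of $Q$-expansions. There are other routes to \textbf{(ii)}, whose residue-transcendental case goes back to \cite[Theorem 2.1]{APZ1}. Bengu\c s-Lasnier \cite{BL} uses the structure of the graded algebra of $\nu_Q$. Novacoski and Silva de Souza \cite[Section 3]{NSS} distinguish whether or not $\nu(Q)$ is torsion over $\nu K$, and in the torsion case they construct and study a transcendental residue. Both arguments start from the theorem that $\nu_Q$ is a valuation.

The proof below needs none of this. We obtain \textbf{(ii)} by evaluating the remainder of a division by $Q$ at $a$, and \textbf{(iii)} by inverting $Q(b)$ in $K(b)$ for a suitable $b$. The ingredients have precedents, which are recorded in Remark \ref{credit}. What we add is that they suffice for the whole theorem, with no theory of key polynomials and no division into types of valuations. The facts that served as input to the earlier proofs then follow from the theorem.

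\begin{Cor}\label{cor}
Let $Q$ be a key polynomial for $\nu$ with optimizing root $a$. Then $\nu_Q$ is a valuation, namely the restriction to $K[x]$ of the truncation $\mu_{x-a}$. For non-zero $f\in K[x]$, we have $\nu_Q(f)=\nu(f)$ if and only if $\epsilon(f)\leq\epsilon(Q)$.
\end{Cor}

These assertions are known; see \cite[Proposition 2.6]{NS}, \cite{BL}, \cite[Theorem 3.1]{NSS} and \cite[Section 2]{DM}.

Section \ref{prelim} fixes conventions and gives the example mentioned above. Section \ref{proofmain} contains the entire proof of Theorem \ref{main}, and Section \ref{proofcor} deduces Corollary \ref{cor}.

\section{Preliminaries}\label{prelim}
A \textbf{valuation} on a domain $R$ is a map $\nu:R\to\Gamma\cup\{\infty\}$, with $\Gamma$ an ordered abelian group, such that
\[
\nu(fg)=\nu(f)+\nu(g),\qquad \nu(f+g)\geq\min\{\nu(f),\nu(g)\},
\]
and $\nu(f)=\infty$ exactly when $f=0$. The last condition is also the standing assumption of \cite{Nov}; Remark \ref{support} removes it. The rank of $\Gamma$ and the characteristic of $K$ are arbitrary, and $\epsilon(f)$ is computed in $\Gamma\otimes\mathbb Q$. We extend $\mu$ to $\overline K(x)$ and write $\VR$ for its valuation ring and $\MI$ for the maximal ideal of $\VR$.

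The equality $\nu=\nu_Q$ alone does not make $(a,\delta(Q))$ a minimal pair, even when $Q$ is irreducible.

\begin{Exa}\label{example}
Let $v$ be the $2$-adic valuation on $K=\mathbb Q$, let $\nu(\sum c_ix^i)=\min_iv(c_i)$, and take $Q=x^2-2$. If $\nu(f)=0$, then $f$ lies in $\mathbb Z_{(2)}[x]$, and so do the coefficients of its $Q$-expansion. Hence $0\leq\nu_Q(f)\leq\nu(f)=0$, and scaling by constants gives $\nu=\nu_Q$. A root $a$ of $Q$ has $\mu(a)=1/2$, so $\delta(Q)=\mu(x-a)=0$. Since $\mu(0-a)\geq0$, the pair $(a,0)$ is not minimal.
\end{Exa}

\section{Proof of Theorem \ref{main}}\label{proofmain}
We begin by comparing a polynomial with its value at a point that is at least as close to $x$ as its roots are.

\begin{Prop}\label{eval}
Let $f\in K[x]$ be non-zero and let $b\in\overline K$.
\begin{enumerate}
\item[\textbf{(a)}] If $\mu(x-b)\geq\delta(f)$, then $\mu(f(b))\geq\nu(f)$.
\item[\textbf{(b)}] If $\mu(x-b)>\delta(f)$, then $\mu(f-f(b))>\nu(f)=\mu(f(b))$.
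\item[\textbf{(c)}] $\epsilon(f)=\delta(f)$.
\end{enumerate}
\end{Prop}

\begin{proof}
The case of constant $f$ is clear. Otherwise let $c_1,\ldots,c_n$ be the roots of $f$, with multiplicity, and put $u_i=(b-x)/(x-c_i)$. For an indeterminate $y$,
\begin{equation}\label{identity}
\frac{f\bigl(x+(b-x)y\bigr)}{f(x)}=\prod_{i=1}^n(1+u_iy).
\end{equation}
In case \textbf{(a)} all $u_i$ lie in $\VR$, and in case \textbf{(b)} they lie in $\MI$. Setting $y=1$ gives $f(b)/f\in\VR$ and $f(b)/f\in1+\MI$ respectively, as claimed.

For \textbf{(c)}, take $b$ to be an optimizing root of $f$. Then all $u_i$ lie in $\VR$, hence so does the coefficient $t_r=(b-x)^r\partial_rf/f$ of $y^r$ in \eqref{identity}. Setting $y=1$ gives $1+t_1+\ldots+t_n=0$, so $t_1,\ldots,t_n$ are not all in $\MI$. Thus $r\delta(f)+\nu(\partial_rf)\geq\nu(f)$ for all $r\geq1$, with equality for some $r$. This is \textbf{(c)}.
\end{proof}

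\begin{proof}[Proof of Theorem \ref{main}]
\textbf{(i)} Since $\mu(x-a)=\delta$, the conditions $\mu(b-a)\geq\delta$ and $\mu(x-b)\geq\delta$ are equivalent. The elements of smaller degree than $a$ are the roots of the non-zero polynomials in $K[x]$ of smaller degree than $Q$. So $(a,\delta)$ is a minimal pair if and only if
\begin{equation}\label{small}
\delta(f)<\delta(Q)\quad\mbox{for all non-zero }f\in K[x]\mbox{ with }\deg(f)<\deg(Q).
\end{equation}
By Proposition \ref{eval} \textbf{(c)}, this says that $Q$ is a key polynomial.

\textbf{(ii)} Take a non-zero $f\in K[x]$ and write $f=f_0+gQ$ with $\deg(f_0)<\deg(Q)$. Then
\[
\nu(f_0)=\mu(f_0(a))=\mu(f(a))\geq\nu(f).
\]
The first equality is trivial for $f_0=0$, and otherwise follows from \eqref{small} and Proposition \ref{eval} \textbf{(b)}. The inequality is Proposition \ref{eval} \textbf{(a)}, which applies because $\mu(x-a)\geq\mu(x-c)$ for all $c\in\overline K$. It follows that $\nu(gQ)=\nu(f-f_0)\geq\nu(f)$ as well, so
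\[
\nu(f)=\min\{\nu(f_0),\ \nu(g)+\nu(Q)\}.
\]
By induction on the degree, $\nu(g)=\nu_Q(g)$. The right-hand side is therefore $\nu_Q(f)$.

\textbf{(iii)} Suppose that $\mu(x-b)>\delta$ for some $b\in\overline K$, and choose such a $b$ of least degree $d$ over $K$. It is not a root of $Q$, so there is $h\in K[x]$ with $\deg(h)<d$ and $h(b)Q(b)=1$. By the choice of $d$, every root $c$ of $h$ has $\mu(x-c)\leq\delta$. Hence $\delta(hQ)=\delta<\mu(x-b)$, and Proposition \ref{eval} \textbf{(b)} gives
\[
\nu(hQ-1)>0.
\]
But the $Q$-expansion of $hQ-1$ begins with $-1$, so $\nu_Q(hQ-1)\leq0$. Therefore $\nu\neq\nu_Q$.
\end{proof}

\begin{Obs}\label{credit}
Parts \textbf{(a)} and \textbf{(b)} of Proposition \ref{eval} are familiar from the theory of minimal pairs; see \cite{APZ1} and \cite[Section 2]{NSS}. Part \textbf{(c)} is Proposition 3.1 of \cite{Nov}, and the passage from it to \textbf{(i)} is Novacoski's. A proof of \textbf{(c)} by the Newton polygon of $f(x+y)$, suggested by Kuhlmann, appears in \cite[Section 2]{BL}. We use the same factorization, with the relation $1+t_1+\ldots+t_n=0$ in place of the polygon.

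Testing $\nu=\nu_Q$ on remainders is a standard criterion for minimality in MacLane's sense; see \cite[Proposition 2.3]{Nart}. Inverting a polynomial up to terms of higher value also goes back to MacLane's theory, and the link between such invertibility and the non-maximality of $\epsilon$ is treated with graded algebras in \cite[Section 3]{NNP}.
\end{Obs}

\begin{Obs}\label{support}
The proof also works if $\nu$ takes the value $\infty$ on non-zero polynomials. In that case there is $\theta\in\overline K$ with $\mu(f)=\mu(f(\theta))$ for all $f$. One allows $\delta=\infty$, sets $\epsilon(f)=\infty$ when $f(\theta)=0$, and otherwise omits derivatives of infinite value from the definition of $\epsilon(f)$. If $f(\theta)\neq0$, Proposition \ref{eval} follows from \eqref{identity} with $\theta$ substituted for $x$. If $f(\theta)=0$, then $\delta(f)=\infty$, so the hypothesis of \textbf{(a)} forces $b=\theta$, part \textbf{(b)} is vacuous, and \textbf{(c)} holds by convention. The proof of Theorem \ref{main} is unchanged.
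\end{Obs}

\section{Proof of Corollary \ref{cor}}\label{proofcor}
Here we use one outside fact, the Gauss lemma \cite[Theorem 2.2.1]{EP}: if $(F,v)$ is a valued field and $\gamma$ lies in an ordered abelian group containing $vF$, then $\sum c_iy^i\mapsto\min_i\{v(c_i)+i\gamma\}$ is a valuation on $F[y]$.

\begin{proof}[Proof of Corollary \ref{cor}]
Put $\delta=\delta(Q)$. By Proposition \ref{eval} \textbf{(c)}, condition \eqref{small} holds. Thus $a$ is not a root of any non-zero polynomial of smaller degree than $Q$, so $Q$ is irreducible, and $(a,\delta)$ is a minimal pair.

By the Gauss lemma, $\mu'=\mu_{x-a}$ is a valuation on $\overline K[x]$. It agrees with $\mu$ on $\overline K$, and for $c\in\overline K$ we have
\begin{equation}\label{cut}
\mu'(x-c)=\min\{\delta,\mu(a-c)\}=\min\{\delta,\mu(x-c)\}.
\end{equation}
Let $\nu'$ be its restriction to $K[x]$. Summing \eqref{cut} over the roots of a non-zero $f\in K[x]$ shows that
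\begin{equation}\label{agree}
\nu'(f)=\nu(f)\iff\delta(f)\leq\delta,
\end{equation}
where $\delta(f)$ is still taken with respect to $\mu$.

Minimality of a pair depends only on the valuation of $\overline K$. So by \eqref{cut}, $a$ is an optimizing root of $Q$ for $\mu'$, and $(a,\delta)$ is a minimal pair of definition for $\nu'$. Theorem \ref{main} \textbf{(ii)} gives $\nu'=\nu'_Q$. By \eqref{small} and \eqref{agree}, $\nu'$ and $\nu$ agree on $Q$ and on all polynomials of smaller degree, so $\nu'_Q=\nu_Q$. Hence $\nu_Q=\nu'$. The last assertion is now \eqref{agree} combined with Proposition \ref{eval} \textbf{(c)}.
\end{proof}

\end{document}
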